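\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}
\title{Positivity of the Zero-Error Capacity\\ of the Gel'fand--Pinsker Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which state-dependent channels can carry information with zero error when the encoder knows the state sequence in advance and has no feedback. We show that the capacity is positive exactly when every state admits an input that can be told apart from a suitably chosen input in any state. More generally, the capacity under lists of size $L$ is positive exactly when a single-letter condition with $L+1$ rounds of alternating quantifiers holds. The general case rests on a new guessing theorem for an arbitrary number of players. As consequences, we rule out superactivation and compute the least list size that permits a positive rate.
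\end{abstract}

\section{Introduction}
Shannon~\cite{Sh} showed that the zero-error capacity of a discrete memoryless channel depends only on which inputs can be confused. Its value is notoriously hard to find, but its positivity is easy to test: there must be two inputs with no common output. Elias~\cite{El} gave the corresponding test for a decoder that outputs a list of $L$ messages: there must be $L+1$ inputs with no common output. In both cases a single channel use settles the matter.

This is no longer so for the Gel'fand--Pinsker channel~\cite{GP}, which is governed by a state sequence that the encoder knows before transmission and the decoder does not know. Let $Y(s,x)$ be the set of possible outputs for input $x$ in state $s$. Bracher and Lapidoth~\cite{BL} characterized positivity of the zero-error capacity in two neighboring models:
\begin{itemize}
\item If the states are revealed only causally, the capacity is positive if and only if there are two maps $u,u'$ from states to inputs such that $Y(s,u(s))\cap Y(s',u'(s'))=\emptyset$ for all $s,s'$.
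\item If the states are known in advance and there is noiseless feedback, the capacity is positive if and only if for all $s,s'$ there are $x,x'$ such that $Y(s,x)\cap Y(s',x')=\emptyset$.
\end{itemize}
The Gel'fand--Pinsker channel proper, with advance knowledge and no feedback, lies between these models. The first condition is sufficient for it, and the second is necessary but not sufficient~\cite{BL}. To our knowledge, no necessary and sufficient condition has been available. The difficulty is that a first error-free bit may need many channel uses, and no bound on their number is apparent.

In this paper we settle this question. The zero-error capacity is positive if and only if
\begin{align}\label{eq:two}
\forall s\ \ \exists x\ \ \forall s'\ \ \exists x':\qquad Y(s,x)\cap Y(s',x')=\emptyset .
\end{align}
For every list size $L$, the same statement holds with $L+1$ rounds of quantifiers. We do not determine the value of the capacity, which for a single state is the Shannon capacity of a graph.

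The problem can be restated using the idea of Hu and Shayevitz~\cite{HS} of replacing an independent set in a graph power by an \emph{independent family}, in which each message is represented by a whole set of words. In~\cite{HS} the choice of a word within a set serves a second receiver. Here it absorbs the state sequence, and positivity becomes the question of whether an independent family can have two members that each cover all state sequences. We construct such families from guessing strategies.

For unique decoding, the strategy we need is known. It solves the hat guessing game on a complete bipartite graph, first solved for arbitrarily many colors by Butler, Hajiaghayi, Kleinberg and Leighton~\cite{BHKL}. We use the efficient version of Alon, Ben-Eliezer, Shangguan and Tamo~\cite{ABST}, which is based on list codes for the $q/(q-1)$ channel~\cite{El,CRRS}. The idea of using this strategy to separate two sets of words is borrowed from a recent construction for multicolor Ramsey numbers~\cite{OA}. The necessity of~\eqref{eq:two} is essentially the argument by which~\cite{BL} shows that feedback can be indispensable. For list decoding, hat guessing is not enough: one correct guess wins a hat game, whereas we need all players to guess correctly at the same position. The theorem that provides this (Theorem~\ref{thm:guess}) is our main technical contribution.

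Section~\ref{sec:pre} defines the model, relates it to independent families, and proves the converse. Section~\ref{sec:unique} treats unique decoding, with an explicit block length. Section~\ref{sec:list} proves the guessing theorem and treats all list sizes. Some structural consequences are derived in Section~\ref{sec:struct}, and Section~\ref{sec:open} lists a few open problems.

\section{Preliminaries}\label{sec:pre}
\subsection{Notations and Background}
We write $[m]=\{1,\dots,m\}$, and $\log$ is to base two. A \emph{state-dependent channel} $W$ has finite state, input and output alphabets $\cS,\cX,\cY$, and a transition law $W(y|x,s)$ that acts independently at each time. Set $h=|\cS|$ and
$$Y(s,x)=\{y\in\cY: W(y|x,s)>0\}.$$
Every state sequence can occur. This is the case, for instance, when the states are i.i.d.\ with full support.

An \emph{$(n,M)$ code} consists of maps $f_1,\dots,f_M:\cS^n\to\cX^n$. To send message $m$ when the state sequence is $\bs$, the encoder transmits $f_m(\bs)$. The possible outputs for message $m$ form the set
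$$\bigcup_{\bs\in\cS^n}\ \prod_{t=1}^n Y\big(s_t,f_m(\bs)_t\big).$$
The code is \emph{$L$-list zero-error} if no output sequence is possible for more than $L$ messages. Let $M_L(n)$ be the largest size of such a code of length $n$, and define
$$C^{(L)}(W)=\limsup_{n\to\infty}\frac1n\log M_L(n).$$
Thus $C^{(1)}(W)$ is the zero-error capacity. Product sets have empty intersection exactly when their factors do in some coordinate, which gives the following criterion.

\begin{lemma}\label{lem:criterion}
Let $k=L+1$. A code is $L$-list zero-error if and only if for any distinct messages $m_1,\dots,m_k$ and any $\bs^1,\dots,\bs^k\in\cS^n$ there is a position $t$ such that
$$\bigcap_{j=1}^k Y\big(s^j_t,f_{m_j}(\bs^j)_t\big)=\emptyset .$$
\end{lemma}

\subsection{An Independent Family Formulation}
An \emph{independent family} of a graph is a collection of disjoint vertex sets with no edge between any two of them. The \emph{$\rho$-capacity} $C_\rho(G)$ is the exponential growth rate of the largest number of members of an independent family of the strong power $G^n$, all of size at least $2^{\rho n}$~\cite{HS}.

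Let $G_W$ be the graph on $\cS\times\cX$ in which distinct vertices $(s,x)$ and $(s',x')$ are adjacent when $Y(s,x)\cap Y(s',x')\ne\emptyset$. Call a set of vertices of $G_W^n$ a \emph{transversal} if it contains exactly one vertex $(\bs,\bx)$ for each $\bs\in\cS^n$.

\begin{proposition}\label{prop:family}
There is a zero-error $(n,M)$ code if and only if $G_W^n$ has an independent family of $M$ transversals. In particular, $C^{(1)}(W)\le C_{\log h}(G_W)$.
\end{proposition}
\begin{proof}
Transversals are precisely the sets $\{(\bs,f(\bs)):\bs\in\cS^n\}$ with $f:\cS^n\to\cX^n$. For $L=1$, Lemma~\ref{lem:criterion} says that the transversals of distinct messages are disjoint and have no edge between them. Each transversal has $h^n$ vertices.
\end{proof}

The size of the members does not decide positivity; their shape does. The relevant property of the channel is the following.

\subsection{Separability}
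\begin{definition}
The channel $W$ is \emph{$k$-separable} if
\begin{align}\label{eq:sep}
\forall s_1\ \exists x_1\ \forall s_2\ \exists x_2\ \cdots\ \forall s_k\ \exists x_k:\qquad \bigcap_{r=1}^k Y(s_r,x_r)=\emptyset .
\end{align}
\end{definition}
For $k=2$ this is~\eqref{eq:two}. Equivalently, there are maps $\varphi_r:\cS^r\to\cX$, $r\in[k]$, such that
\begin{align}\label{eq:phi}
\bigcap_{r=1}^k Y\big(s_r,\varphi_r(s_1,\dots,s_r)\big)=\emptyset\qquad\text{for all } s_1,\dots,s_k\in\cS .
\end{align}
If $W$ is not $k$-separable, there are instead maps $\sigma_r:\cX^{r-1}\to\cS$, with $\sigma_1$ a constant, such that
\begin{align}\label{eq:sigma}
\bigcap_{r=1}^k Y\big(\sigma_r(x_1,\dots,x_{r-1}),x_r\big)\ne\emptyset\qquad\text{for all } x_1,\dots,x_k\in\cX .
\end{align}

\begin{lemma}\label{lem:converse}
If $W$ is not $(L+1)$-separable, then $M_L(n)=L$ for every $n$.
\end{lemma}
\begin{proof}
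Any code with $L$ messages is $L$-list zero-error. Consider a code with at least $k=L+1$ messages. For $r=1,\dots,k$ in turn, define
$$s^r_t=\sigma_r(x^1_t,\dots,x^{r-1}_t)\quad (t\in[n]),\qquad \bx^r=f_r(\bs^r).$$
By~\eqref{eq:sigma}, the sets $Y(s^r_t,x^r_t)$, $r\in[k]$, have a common element at every position $t$. Hence the criterion of Lemma~\ref{lem:criterion} fails.
\end{proof}

Separability seems much too weak to be sufficient. The map $\varphi_2$ uses the state that would accompany the \emph{other} message, and the encoder has no access to that state. The next two sections show that it can be guessed.

\section{Unique Decoding}\label{sec:unique}
In this section we assume that $h\ge2$, since $h=1$ is Shannon's setting. Put
$$m=\lceil 2h\ln h\rceil,\qquad a=m^2+1 .$$
The following lemma is standard~\cite{CRRS,ABST}, and we include its short proof.

\begin{lemma}\label{lem:saturated}
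There are maps $g_1,\dots,g_a:\cS^m\to\cS$ such that, for all $r_1,\dots,r_a\in\cS$, the set
$$\{\kappa\in\cS^m: g_t(\kappa)\ne r_t\text{ for all } t\in[a]\}$$
has fewer than $m$ elements.
\end{lemma}
\begin{proof}
Choose all values $g_t(\kappa)$ independently and uniformly. On a fixed $m$-element subset of $\cS^m$, the map $g_t$ misses some value with probability at most $h(1-1/h)^m\le1/h$. There are at most $h^{m^2}$ such subsets, and $h^{m^2}h^{-a}<1$. Hence the maps can be chosen so that on every $m$-element subset some $g_t$ takes all values, including $r_t$.
\end{proof}

\begin{theorem}\label{thm:unique}
The zero-error capacity $C^{(1)}(W)$ is positive if and only if~\eqref{eq:two} holds. In that case one bit can be sent in $m^2+m+1$ channel uses, and
$$C^{(1)}(W)\ge\frac{1}{m^2+m+1}.$$
\end{theorem}
\begin{proof}
Necessity is Lemma~\ref{lem:converse}. Suppose that~\eqref{eq:two} holds, and take $\varphi_1,\varphi_2$ as in~\eqref{eq:phi}. We construct an independent family of two transversals in $G_W^{a+m}$.

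For message $1$ with state sequence $\bs$, let $\kappa=(s_{a+1},\dots,s_{a+m})$, and set
$$f_1(\bs)_t=\begin{cases}\varphi_2\big(g_t(\kappa),s_t\big)&\text{if } t\le a,\\ \varphi_1(s_t)&\text{if } t>a.\end{cases}$$
For message $2$ with state sequence $\br$, let $\kappa^1,\dots,\kappa^l$ be the elements of the set in Lemma~\ref{lem:saturated} determined by $r_1,\dots,r_a$, in lexicographic order. Then $l<m$. Set
$$f_2(\br)_t=\begin{cases}\varphi_1(r_t)&\text{if } t\le a,\\ \varphi_2\big(\kappa^j_j,r_t\big)&\text{if } t=a+j,\ j\in[l],\end{cases}$$
where $\kappa^j_j$ is the $j$th symbol of $\kappa^j$. The remaining inputs are arbitrary.

Fix $\bs$ and $\br$. If $g_t(\kappa)=r_t$ for some $t\le a$, then the two state--input pairs at position $t$ are
$$\big(r_t,\varphi_1(r_t)\big)\quad\text{and}\quad\big(s_t,\varphi_2(r_t,s_t)\big).$$
Otherwise $\kappa=\kappa^j$ for some $j\in[l]$. At position $t=a+j$ we then have $\kappa^j_j=s_t$, and the two pairs are
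$$\big(s_t,\varphi_1(s_t)\big)\quad\text{and}\quad\big(r_t,\varphi_2(s_t,r_t)\big).$$
In either case the two output sets are disjoint by~\eqref{eq:phi}, so the code is zero-error. Using it in $N$ consecutive blocks gives $M_1(N(a+m))\ge2^N$.
\end{proof}

The next two examples show that~\eqref{eq:two} differs from both conditions quoted in the Introduction. We use the following observation. Given the past states, a causal encoder acts at each time through a map $u:\cS\to\cX$, whose possible outputs form the set $Y(u)=\bigcup_s Y(s,u(s))$. If every $k$ such sets intersect, then the states can be chosen, one time instant after another, so that $k$ messages have a common output sequence.

\begin{example}\label{ex:force}{\rm
Let $\cS=[h]$, $\cX=\{0\}\cup[h]$ and $\cY=\{0,1\}^h$, with
$$Y(s,0)=\{y:y_s=1\},\qquad Y(s,x)=\{y:y_x=0\}\quad(x\in[h]).$$
The encoder can force the bit named by the state to one, or force a bit of its own choice to zero. Taking $x=0$ and $x'=s$ in~\eqref{eq:two} shows that $C^{(1)}(W)>0$.

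With causal state information the capacity is zero. Indeed, if neither $u$ nor $u'$ is identically $0$, then $Y(u)$ and $Y(u')$ both contain the zero vector. If $u\equiv0$, then $Y(u)$ contains all nonzero vectors, and $|Y(u')|\ge2$.

Moreover, the first bit needs at least $h/2$ channel uses. Two messages are separated at position $t$ only if the input of one equals the state of the other. For independent uniform state sequences this has probability at most $2/h$, and it must happen at some position with probability one. Thus the block length in Theorem~\ref{thm:unique} has to grow with $h$.
}\end{example}

\begin{example}\label{ex:feedback}{\rm
Let $\cS=\{0,1\}$ and $\cX=\{0,1,2\}$, and let the output be a binary vector $(y_0,y_1,y_2)$. In state $s$, an input $x\in\{0,1\}$ forces $y_s=x$, and the input $2$ forces $y_2=s$. The other two bits are arbitrary. The condition for positivity with feedback holds: use the inputs $0,1$ for equal states, and $2,2$ for different states. However,~\eqref{eq:two} fails at $s=0$. An input $x\in\{0,1\}$ is defeated by $s'=1$, and the input $2$ is defeated by $s'=0$. Hence $C^{(1)}(W)=0$.
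}\end{example}

\section{List Decoding}\label{sec:list}
For lists of size $L$ we must separate $k=L+1$ messages at once. Think of them as $k$ players, each of whom sees only his own string. To apply~\eqref{eq:phi}, we need a position and an ordering of the players such that everybody knows the symbols of all his predecessors at that position.

\begin{theorem}\label{thm:guess}
For all positive integers $k$ and $h$ there are a length $n$, orderings $\pi_1,\dots,\pi_n$ of $[k]$, and maps $\gamma_{j,i}:[h]^n\to[h]^n$ for distinct $i,j\in[k]$, with the following property. For all $\bs^1,\dots,\bs^k\in[h]^n$ there is a position $t$ such that
$$\gamma_{j,i}(\bs^j)_t=s^i_t\qquad\text{whenever $i$ precedes $j$ in $\pi_t$.}$$
\end{theorem}

We first arrange for one player to be guessed by all the others, and then iterate.

\subsection{Guessing a Leader}
Fix $k\ge2$ and $h\ge1$. For the induction we allow the players to have some advice. Let $\succeq$ be a preorder on $[k]$, that is, a reflexive and transitive relation. We read $j\succeq i$ as ``$j$ has advice about $i$''. Let $\Lambda$ be a positive integer.

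\begin{definition}
\emph{Advice} of length $n$ consists of a list $\cL_{j,i}$ of $\Lambda$ strings in $[h]^n$, repetitions allowed, for every pair $j\succeq i$. It is \emph{valid} for $\bs^1,\dots,\bs^k\in[h]^n$ if $\bs^i$ occurs in $\cL_{j,i}$ whenever $j\succeq i$.

A \emph{$(\succeq,\Lambda)$-scheme} of length $n$ fixes a \emph{leader} $\ell_t\in[k]$ for each position $t$. It also gives each player $j$ a rule that produces a guess in $[h]$ for each position, as a function of his lists $(\cL_{j,i})_{i:\,j\succeq i}$ alone. The scheme \emph{wins} at position $t$ if all players $j\ne\ell_t$ guess $s^{\ell_t}_t$ there. It is \emph{perfect} if it wins at some position for all strings and all valid advice.
\end{definition}

\begin{lemma}\label{lem:leader}
For every preorder $\succeq$ on $[k]$ and every $\Lambda$, there is a perfect $(\succeq,\Lambda)$-scheme.
\end{lemma}
\begin{proof}
We use induction on the number of ordered pairs missing from $\succeq$, proving the claim for all $\Lambda$ simultaneously. Choose a player $i$ for whom the set $\{v:i\succeq v\}$ has minimum size. If $i\succeq v$, then $\{w:v\succeq w\}\subseteq\{w:i\succeq w\}$ by transitivity, and these sets are equal by minimality. Therefore
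\begin{align}\label{eq:minimal}
i\succeq v\quad\Longrightarrow\quad v\succeq i .
\end{align}
Split the remaining players into
$$K=\{j\ne i: j\succeq i\},\qquad U=\{u: u\not\succeq i\}.$$

Suppose first that $U=\emptyset$; this includes the case in which no pair is missing. Index the positions by $b\in[\Lambda]^K$, and make $i$ the leader of all of them. At position $b$, player $j\in K$ guesses the symbol in position $b$ of the $b_j$th string of $\cL_{j,i}$. If the advice is valid, there is a $b^*$ such that this string is $\bs^i$ for every $j\in K$. The scheme wins at position $b^*$.

Now let $U\ne\emptyset$. Our scheme has a \emph{head} and a \emph{tail}. If it does not win in the head, it will have transferred the advice of some $u\in U$ to every player who has advice about $i$, and this will let it win in the tail. We design the tail first.

\emph{The tail.} For $u\in U$, define
$$w\succeq_u v\quad\Longleftrightarrow\quad w\succeq v\ \text{ or }\ (w\succeq i\text{ and }u\succeq v).$$
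This is the preorder generated by $\succeq$ and the pair $(i,u)$. By~\eqref{eq:minimal} we have $i\not\succeq u$, so $\succeq_u$ strictly contains $\succeq$. Put $\Lambda'=h\Lambda^k$. By induction there is a perfect $(\succeq_u,\Lambda')$-scheme $\Sigma_u$. The tail consists of disjoint blocks $B_u$, $u\in U$, where $B_u$ has the length and the leaders of $\Sigma_u$.

The \emph{record} $\mu_u$ of a player $u\in U$ is the collection of all his lists $(\cL_{u,v})_{v:\,u\succeq v}$, with every string restricted to the tail. Let $\cM_u$ be the finite set of all possible records of $u$. It does not depend on the length of the head.

\emph{The head.} The positions of the head are the pairs $(z,b)$, where $b\in[\Lambda]^K$ and $z=(z_u)_{u\in U}$ ranges over all tuples of maps $z_u:\cM_u\to[h]$. (If $K$ is empty, there is a single $b$.) The leader is always $i$. At position $(z,b)$:
\begin{itemize}
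\item player $j\in K$ guesses the symbol in position $(z,b)$ of the $b_j$th string of $\cL_{j,i}$;
\item player $u\in U$ guesses $z_u(\mu_u)$.
\end{itemize}

For a string $\br$ indexed by the positions of the scheme, and for $b\in[\Lambda]^K$, let
$$\cV_b(\br)=\Big\{\nu\in\prod_{u\in U}\cM_u:\ \text{there is no $z$ with } z_u(\nu_u)=r_{(z,b)}\text{ for all }u\in U\Big\}.$$
Call two tuples \emph{disjoint} if they differ in every coordinate $u\in U$. We claim that $\cV_b(\br)$ does not contain $h$ pairwise disjoint tuples $\nu^1,\dots,\nu^h$. If it did, we could choose $z$ with $z_u(\nu^c_u)=c$ for all $u\in U$ and $c\in[h]$. For $c=r_{(z,b)}$, this would contradict $\nu^c\in\cV_b(\br)$.

For each $b$ and $\br$, fix a maximal family of pairwise disjoint tuples in $\cV_b(\br)$. It has fewer than $h$ members, and every tuple of $\cV_b(\br)$ agrees with one of them in some coordinate. Let $\cD_u(\br)\subseteq\cM_u$ be the set of $u$-coordinates of the members of these families, over all $b$. Since $|K|\le k-2$,
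\begin{align}\label{eq:size}
|\cD_u(\br)|\le h\Lambda^{k-2}.
\end{align}
Furthermore,
\begin{align}\label{eq:cover}
\nu\in\cV_b(\br)\quad\Longrightarrow\quad \nu_u\in\cD_u(\br)\ \text{ for some }u\in U .
\end{align}

\emph{The guesses in the tail.} In block $B_u$ the players follow $\Sigma_u$. For this, player $w$ needs a list about every $v$ with $w\succeq_u v$, and he forms it as follows.
\begin{itemize}
\item If $w\succeq v$, he restricts the strings of $\cL_{w,v}$ to $B_u$.
\item Otherwise $w\succeq i$ and $u\succeq v$. For every string $\br$ in $\cL_{w,i}$ and every record in $\cD_u(\br)$, he takes the $\Lambda$ strings about $v$ contained in that record, and restricts them to $B_u$.
\end{itemize}
By~\eqref{eq:size}, each new list has at most $\Lambda\cdot h\Lambda^{k-2}\cdot\Lambda=\Lambda'$ entries. He pads it arbitrarily to length $\Lambda'$. These lists depend only on his own advice, as required. The bound $\Lambda'$ does not depend on the length of the tail, so the construction is not circular.

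\emph{The scheme is perfect.} Let the advice be valid for $\bs^1,\dots,\bs^k$, and choose $b^*\in[\Lambda]^K$ so that the $b^*_j$th string of $\cL_{j,i}$ is $\bs^i$ for every $j\in K$. Then all players in $K$ guess correctly at all positions $(z,b^*)$. Suppose that the scheme wins at none of these positions. Then $(\mu_u)_{u\in U}\in\cV_{b^*}(\bs^i)$, and by~\eqref{eq:cover} there is a $u\in U$ with $\mu_u\in\cD_u(\bs^i)$.

For this $u$, we check that the advice used in $B_u$ is valid for the restrictions of $\bs^1,\dots,\bs^k$ to $B_u$. This is clear for pairs with $w\succeq v$. If instead $w\succeq i$ and $u\succeq v$, then $\bs^i$ occurs in $\cL_{w,i}$, the record $\mu_u$ belongs to $\cD_u(\bs^i)$, and the tail of $\bs^v$ is among the strings about $v$ in $\mu_u$. So the new list contains the restriction of $\bs^v$. Since $\Sigma_u$ is perfect, the scheme wins in $B_u$.
\end{proof}

\subsection{Guessing All Predecessors}
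\begin{proof}[Proof of Theorem~\ref{thm:guess}]
We use induction on $k$. For $k=1$, take $n=1$. Let $k\ge2$, and fix a solution of length $n'$ for $k-1$ players and alphabet $[h]$.

Apply Lemma~\ref{lem:leader} with the alphabet $[h]^{n'}$, with $\Lambda=1$, and with equality as the preorder. Valid advice now just tells each player his own string. We regard every position of the resulting scheme as a block of $n'$ symbols from $[h]$. Thus each block has a leader, and for any $k$ strings there is a block in which all other players guess the leader's entire block correctly.

In each block, the $k-1$ players other than the leader also apply the fixed solution of length $n'$ to their own substrings in that block. The ordering at a position puts the leader first, followed by the ordering that this solution prescribes. Guesses about the leader come from Lemma~\ref{lem:leader}, and the other guesses come from the solution for $k-1$ players. Guesses about non-predecessors are arbitrary. In a block where the leader is guessed correctly, the induction hypothesis gives a position at which all the other required guesses are correct as well.
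\end{proof}

\subsection{The Characterization}
\begin{theorem}\label{thm:list}
For every state-dependent channel $W$ and every $L\ge1$, the following are equivalent:
\begin{enumerate}
\item $C^{(L)}(W)>0$;
\item $M_L(n)\ge L+1$ for some $n$;
\item $W$ is $(L+1)$-separable.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $k=L+1$. Clearly 1) implies 2), and 2) implies 3) by Lemma~\ref{lem:converse}.

Assume 3), and take $\varphi_1,\dots,\varphi_k$ as in~\eqref{eq:phi}. Identify $\cS$ with $[h]$, and apply Theorem~\ref{thm:guess}. We define an $(n,k)$ code. If $\pi_t=(j_1,\dots,j_k)$, then for $r\in[k]$ set
$$f_{j_r}(\bs)_t=\varphi_r\big(\gamma_{j_r,j_1}(\bs)_t,\dots,\gamma_{j_r,j_{r-1}}(\bs)_t,\ s_t\big).$$
Given $\bs^1,\dots,\bs^k$, let $t$ be the position provided by Theorem~\ref{thm:guess}. There,
$$f_{j_r}(\bs^{j_r})_t=\varphi_r\big(s^{j_1}_t,\dots,s^{j_r}_t\big)\qquad\text{for every } r\in[k].$$
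By~\eqref{eq:phi}, the $k$ output sets at position $t$ have no common element. Lemma~\ref{lem:criterion} now gives 2).

Finally, assume 2), and fix an $L$-list zero-error $(n,k)$ code. We concatenate it with a perfect hash code, as in~\cite{FK,El}. Let $p=k!/k^k$, and choose $M$ words independently and uniformly from $[k]^N$. The probability that some $k$ of them have no coordinate with $k$ distinct symbols is at most $M^k(1-p)^N$. So whenever $M<(1-p)^{-N/k}$, there are $M$ words such that every $k$ of them have such a coordinate. Assign these words to the messages, and send the $N$ symbols of a word in $N$ consecutive blocks with the $(n,k)$ code. Any $k$ messages use all $k$ inner messages in some block, so they have no common output. Hence
$$C^{(L)}(W)\ge\frac{1}{nk}\log\frac{1}{1-p}>0 .$$
\end{proof}

\begin{example}{\rm
The channel of Example~\ref{ex:feedback} is $3$-separable. Two of any three states coincide, so it suffices to send $0$ when a state appears for the first time and $1$ when it appears again. Hence $C^{(2)}(W)>0$, although $C^{(1)}(W)=0$. Advance knowledge of the states is essential here. Every set $Y(u)$ misses at most two of the eight outputs, so any three such sets intersect, and a causal encoder cannot handle three messages with lists of size two.
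}\end{example}

\begin{remark}{\rm
The argument applies to any finite $k$-player game in which the players receive questions and answer without communicating. There is an $n$ for which they can be sure to win at least one of $n$ parallel copies if and only if, for every ordering of the players, they can be sure to win one copy when each player sees the questions of his predecessors. Necessity follows as in Lemma~\ref{lem:converse}, applied to an ordering that fails. For sufficiency, the players use at position $t$ their strategy for the ordering $\pi_t$, with the guesses of Theorem~\ref{thm:guess} in place of the unseen questions.
}\end{remark}

\section{Positivity and Structural Properties}\label{sec:struct}
Theorem~\ref{thm:list} gives every channel of capacity zero a finite certificate, namely the maps in~\eqref{eq:sigma}. We record three consequences.

Let $W\otimes W'$ denote the parallel use of two channels, where all pairs of states can occur. The encoder may let its input to each channel depend on both state sequences. Nevertheless, two useless channels remain useless together.

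\begin{corollary}
$C^{(L)}(W\otimes W')>0$ if and only if $C^{(L)}(W)>0$ or $C^{(L)}(W')>0$.
\end{corollary}
\begin{proof}
If one factor has positive capacity, use that factor alone. Otherwise, by Theorem~\ref{thm:list}, both factors have maps as in~\eqref{eq:sigma} with $k=L+1$. The output sets of $W\otimes W'$ are products, so applying these maps componentwise shows that $W\otimes W'$ is not $(L+1)$-separable.
\end{proof}

\begin{corollary}
$C^{(1)}(W)=0$ if and only if the restriction of $W$ to some set of at most $|\cX|+1$ states has zero-error capacity zero.
\end{corollary}
\begin{proof}
Removing states cannot decrease the capacity. Conversely, if $C^{(1)}(W)=0$, take $\sigma_1,\sigma_2$ as in~\eqref{eq:sigma}. The restriction to $\{\sigma_1\}\cup\{\sigma_2(x):x\in\cX\}$ is not $2$-separable.
\end{proof}

Lastly, define families of subsets of $\cY$ by $\cT_0=\{\emptyset\}$ and
$$\cT_{r+1}=\{T\subseteq\cY:\ \text{for every $s$ there is an $x$ with } T\cap Y(s,x)\in\cT_r\}.$$

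\begin{corollary}
$C^{(L)}(W)>0$ if and only if $\cY\in\cT_{L+1}$. If this holds for some $L$, then it holds for $L=|\cY|-1$. In particular, the least list size with positive capacity, and whether one exists, can be computed from $W$.
\end{corollary}
\begin{proof}
Unwinding the recursion shows that $\cY\in\cT_k$ is the same as~\eqref{eq:sep}, which gives the first claim. Since $\cT_0\subseteq\cT_1$, the families increase with $r$. We show by induction on $|T|$ that $T\in\bigcup_r\cT_r$ implies $T\in\cT_{|T|}$. This is clear for $T=\emptyset$. Otherwise, let $r\ge1$ be least with $T\in\cT_r$. For every $s$ there is an $x$ with $T\cap Y(s,x)\in\cT_{r-1}$. By the minimality of $r$ this is a proper subset of $T$, so it lies in $\cT_{|T|-1}$ by induction. Hence $T\in\cT_{|T|}$. Now take $T=\cY$.
\end{proof}

The bound $|\cY|-1$ is attained by the stateless channel with $\cX=\cY$ in which input $x$ can produce every output except $x$.

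\section{Open Problems}\label{sec:open}
We close with three questions that our results leave open.

\begin{problem}
How many channel uses can the first error-free bit require for a channel with $h$ states and positive capacity? Example~\ref{ex:force} and Theorem~\ref{thm:unique} place the answer between $h/2$ and $O(h^2\log^2h)$.
\end{problem}

\begin{problem}
The length given by our proof of Theorem~\ref{thm:guess} is enormous. For fixed $k\ge3$, can it be made polynomial in $h$?
\end{problem}

\begin{problem}
Characterize positivity when the state sequence must satisfy an average cost constraint over the whole block. Our codes do not exploit such a constraint, and the state sequences in the proof of Lemma~\ref{lem:converse} may violate it.
\end{problem}

\end{document}
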